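# The first survivors: a one-paragraph proof of the constant-weight bound for insertion–deletion lists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that every decoding list of an insertion–deletion code is no larger than a certain binary constant-weight code. His proof first moves the list to a new received word of canonical length, by a case analysis, and then encodes it. We show that the first stage is unnecessary. If each codeword is encoded by the *first* $n-s$ letters of the received word that survive the edits, the full theorem follows in one paragraph, with no lemmas and no cases.

## 1. The theorem and previous work

The Levenshtein distance $d_{\mathrm L}(x,y)$ is the least number of insertions and deletions that turn $x$ into $y$. Let $B(z,s,t)$ be the set of words obtainable from $z$ by at most $s$ insertions and at most $t$ deletions. Let $A(m,D,t)$ be the largest number of binary words of length $m$ and weight $t$ with pairwise Hamming distance $d_{\mathrm H}$ at least $D$.

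**Theorem 1** (Yang [1, Theorem 1.3]). *Let $n,d,s,t$ be nonnegative integers with $2s<d\le 2n$. Let $C\subseteq[q]^n$ have minimum Levenshtein distance at least $d$. Then, for every word $z$ over $[q]$,*
$$
|B(z,s,t)\cap C|\le A(n-s+t,\;d-2s,\;t).
$$

This is Yang's statement at full strength. His condition $s\le\lfloor(d-1)/2\rfloor$ is the same as $2s<d$. He also assumes that the length of $z$ lies in $[n-s,n+t]$; for other lengths the list is empty.

Johnson-type bounds for insertions and deletions were first studied by Wachter-Zeh [2] and corrected by Hayashi and Yasunaga [3]. Liu, Tjuawinata and Xing [4] improved them in some ranges. Theorem 1 strengthens the bounds of both [3] and [4], and it is attained over sufficiently large alphabets [1, Theorem 5.1].

The only previous proof I know is Yang's. It has two stages.

1. **Length reduction** [1, Lemma 3.1]. Given $z$ of length $N$, construct a word $z_0$ of length $n-s+t$ whose list contains that of $z$. There are three cases, according to how $N$ compares with $n-s+t$. In two of them, an edit sequence from $z$ with $a$ insertions and $b$ deletions is converted into one from $z_0$. The edit budgets are then checked using $N+a-b=n$.
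2. **Encoding** [1, Lemma 3.2]. Represent each listed codeword by the positions in $z_0$ of an arbitrary common subsequence of length $n-s$, and compare these sets of positions.

**What is new.** We replace the arbitrary choice in stage 2 by a choice that works directly on $z$, whatever its length. This removes all of stage 1. The key observation is:

> If at most $t$ letters are deleted, the $j$-th surviving letter has original position at most $j+t$.

The constant-weight viewpoint is Yang's. Comparing two codewords through positions in the received word goes back to [3, proof of Lemma 1] and [4]. We keep that comparison and prove it from the definition of $d_{\mathrm L}$.

## 2. The proof

When a word is edited, call an occurrence of a letter in the original word a *survivor* if it is never deleted. Survivors keep their relative order, and every other letter of the resulting word was inserted.

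**Proof of Theorem 1.** For each $c\in B(z,s,t)\cap C$, fix a way of editing $z$ into $c$ with at most $s$ insertions and at most $t$ deletions. At most $s$ of the $n$ letters of $c$ were inserted, so there are at least $n-s$ survivors. At most $t$ letters of $z$ were deleted, so the **first** $n-s$ survivors have positions at most $n-s+t$ in $z$. Let $\varphi(c)\in\{0,1\}^{n-s+t}$ have zeros at these $n-s$ positions and ones at the other $t$. Now let $c\ne c'$, and suppose $\varphi(c)$ and $\varphi(c')$ have exactly $k$ common zeros. The corresponding $k$ letters of $z$ occur in order in both $c$ and $c'$. We can therefore turn $c$ into $c'$ by $n-k$ deletions and $n-k$ insertions, so $2(n-k)\ge d$. Hence
$$
d_{\mathrm H}\bigl(\varphi(c),\varphi(c')\bigr)=2(n-s-k)\ge d-2s>0 .
$$
Thus the words $\varphi(c)$ are distinct and form a code of length $n-s+t$, weight $t$ and minimum distance at least $d-2s$. ∎

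### Why no length reduction is needed

The two edit budgets are used separately, once each. The insertion budget says that there are enough survivors, and the deletion budget says where the first ones lie. The length of $z$ never enters the argument. So we need no second received word, no modified edit sequence and no inclusion between balls.

The coordinates of $\varphi(c)$ need not all be positions of $z$. Only its zeros must be. For example, take $n=3$, $s=1$ and $t=2$, so that $\varphi(c)$ has length $4$. The same rule handles a longer and a shorter received word:

| $z$ | $c$ | positions of survivors | first two | $\varphi(c)$ |
|---|---|---|---|---|
| `abcde` | `bde` | 2, 4, 5 | 2, 4 | `1010` |
| `abc` | `axc` | 1, 3 | 1, 3 | `0101` |

In the first row, an arbitrary choice of two survivors could include position 5, which does not fit.

**Remark.** The same paragraph bounds the list when the receiver does not know where the received word ends. For any finite or infinite word $z$,
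$$
\Bigl|\;C\cap\bigcup_{y\text{ a finite prefix of }z}B(y,s,t)\Bigr|\le A(n-s+t,\;d-2s,\;t).
$$
For each $c$, fix one suitable prefix and an edit sequence from it. Positions in a prefix are positions in $z$, so the rest of the proof is unchanged.

## 3. The other bounds of Yang's paper

The proof of Theorem 1 is complete and uses nothing below. For convenience, we give short derivations of the three bounds that Yang deduces from it. The statements are his, and the methods are standard. Throughout, $q\ge2$ and $m=n-s+t$.

### 3.1 List-decoding radius

**Corollary 2** ([1, Corollary 1.8]). *Let $C\subseteq[q]^n$ have minimum Levenshtein distance at least $d=2\delta n\le 2n$. Let $0\le\tau_{\mathrm D}<\delta$ and $\tau_{\mathrm I}\ge0$. Suppose that integers $1\le r\le L$ satisfy*
$$
\tau_{\mathrm I}<\frac{2L-r+1}{r+1}(1-\tau_{\mathrm D})-\frac{L(L+1)}{r(r+1)}(1-\delta).
$$
*Then $|B(z,\lfloor\tau_{\mathrm D}n\rfloor,\lfloor\tau_{\mathrm I}n\rfloor)\cap C|\le L$ for every $z$.*

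**Proof.** We use Johnson's column count [5]. Put $s=\lfloor\tau_{\mathrm D}n\rfloor$ and $t=\lfloor\tau_{\mathrm I}n\rfloor$, and suppose some list contains $L+1$ codewords. Let $a_j$ be the number of their images under $\varphi$ that have a zero in coordinate $j$. Each image has $n-s$ zeros, and any two share at most $n-d/2$ zeros. Therefore
$$
\sum_{j=1}^m a_j=(L+1)(n-s),\qquad \sum_{j=1}^m a_j(a_j-1)\le L(L+1)(n-d/2).
$$
Every integer $a$ satisfies
$$
0\le(a-r)(a-r-1)=a(a-1)-2ra+r(r+1).
$$
Summing over the $m=n-s+t$ coordinates gives
$$
0\le L(L+1)(n-d/2)-r(2L-r+1)(n-s)+r(r+1)t .
$$
The right side increases with $s$ and $t$, so we may replace them by $\tau_{\mathrm D}n$ and $\tau_{\mathrm I}n$. Dividing by $r(r+1)n$ then contradicts the hypothesis. ∎

### 3.2 Code size

Let $A^{\mathrm L}_q(n,d)$ be the largest size of a code in $[q]^n$ with minimum Levenshtein distance at least $d$. Put
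$$
V_q(m,t)=\sum_{i=0}^t\binom mi(q-1)^i .
$$

**Corollary 3** ([1, Theorem 1.5]). *For nonnegative integers $n,d,s,t$ with $2s<d\le2n$,*
$$
A^{\mathrm L}_q(n,d)\le A(m,d-2s,t)\,\frac{q^m}{V_q(m,t)} .
$$

**Proof.** We use Elias-type averaging, as in [6] and [1], together with the usual greedy proof of the supersequence count of [7].

Let $C$ be such a code, fix $c\in C$, and choose $z\in[q]^m$ uniformly at random. Read $z$ from left to right, keeping a letter when it equals the next unmatched letter of the infinite word $c111\cdots$. Each letter is kept with probability $1/q$, independently of the past. So, with probability $V_q(m,t)/q^m$, at most $t$ letters are skipped.

In that event, the first $n-s$ kept letters spell $c_1\cdots c_{n-s}$. Deleting the other $t$ letters of $z$ and appending the last $s$ letters of $c$ shows that $c\in B(z,s,t)$. Summing over $c$ and applying Theorem 1 gives
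$$
|C|\,\frac{V_q(m,t)}{q^m}\le \mathbb E\,|B(z,s,t)\cap C|\le A(m,d-2s,t). \qquad ∎
$$

### 3.3 Asymptotic rate

Let $H_q$ be the $q$-ary entropy function. As in [1], we use two classical facts. The first is the entropy estimate
$$
V_q(m,\lfloor\omega m\rfloor)=q^{mH_q(\omega)+o(m)}\qquad(0\le\omega\le1-1/q).
$$
The second is the constant-weight bound of McEliece, Rodemich, Rumsey and Welch [8], in the form stated in [1, Section 2]. For $x>0$ and $0\le\omega\le1$,
$$
\limsup_{m\to\infty}\frac1m\log_2A(m,\lfloor xm\rfloor,\lfloor\omega m\rfloor)\le R_{\mathrm{LP}}(x,\omega).
$$
Here $R_{\mathrm{LP}}(x,\omega)=0$ if $x\ge2\omega(1-\omega)$, and otherwise
$$
R_{\mathrm{LP}}(x,\omega)=H_2\!\left(\frac{1-\sqrt{1-g^2}}2\right),\qquad g=\sqrt{4\omega(1-\omega)-x(2-x)}-x .
$$
Since $g=0$ at $x=2\omega(1-\omega)$, the function $R_{\mathrm{LP}}$ is continuous in $x$.

**Corollary 4** ([1, Theorem 1.7]). *Let $0\le\sigma<\delta<1$ and $0\le\omega\le1-1/q$. Put $\kappa=(1-\sigma)/(1-\omega)$ and $\Delta=2(\delta-\sigma)/\kappa$. Then*
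$$
\limsup_{n\to\infty}\frac1n\log_qA^{\mathrm L}_q(n,\lfloor2\delta n\rfloor)\le\kappa\left(1-H_q(\omega)+\frac{R_{\mathrm{LP}}(\Delta,\omega)}{\log_2q}\right).
$$

**Proof.** Take
$$
d=\lfloor2\delta n\rfloor,\qquad m=\lfloor\kappa n\rfloor,\qquad t=\lfloor\omega m\rfloor,\qquad s=n-m+t .
$$
Then $s\ge0$, because $m-t=\lceil(1-\omega)m\rceil\le n$. Also $s/n\to\sigma$, so $(d-2s)/m\to\Delta$.

Fix $0<x<\Delta$. For large $n$ we have $d-2s>xm>0$. Corollary 3 and the two classical facts give
$$
\log_qA^{\mathrm L}_q(n,d)\le m\left(1-H_q(\omega)+\frac{R_{\mathrm{LP}}(x,\omega)}{\log_2q}+o(1)\right).
$$
Divide by $n$, let $n\to\infty$, and then let $x\uparrow\Delta$. ∎
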